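\documentclass[12pt,leqno]{amsart}
\usepackage{a4wide,amssymb,amsmath,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\theoremstyle{definition}
\newtheorem{defn}[theo]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\K}{\mathbb{K}}
\renewcommand{\L}{\mathbb{L}}
\newcommand{\p}{\mathfrak{p}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\dep}{dep}

\begin{document}
\title[Minimal vectors and Waldspurger's period integral]{Minimal vectors and Waldspurger's period integral: a short proof and an exact formula}
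\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hu and Nelson showed, in large residue characteristic, that minimal vectors supply test vectors for Waldspurger's local period integral, and they estimated the integral in terms of the conductor $C(\pi\times\pi_{\chi^{-1}})$. We give a short proof that uses neither the orbit method nor explicit matrices. It works in every odd residue characteristic, treats the matrix algebra and the division algebra together, and gives the exact maximum of the integral over all minimal vectors.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
The subject of this paper is the local toric period
\begin{equation}
I(\varphi,\chi)=\int_{\F^\times\backslash\E^\times}\Phi_\varphi(t)\chi^{-1}(t)\,dt,
\qquad \Phi_\varphi(g)=\langle\pi^\B(g)\varphi,\varphi\rangle .
\end{equation}
Here $\F$ is a $p$-adic field, $p$ is odd, and the residue field has $q$ elements. The \'etale quadratic algebra $\E$, which may be split, lies in a quaternion algebra $\B$ over $\F$, which may also be split. The representation $\pi^\B$ of $G=\B^\times$ is the Jacquet--Langlands transfer of a unitary supercuspidal representation $\pi$ of $\GL_2(\F)$, and $\varphi\in\pi^\B$ is a unit vector. The character $\chi$ of $\E^\times$ restricts on $\F^\times$ to the central character $w_\pi$, and $\pi_{\chi^{-1}}$ is the representation of $\GL_2(\F)$ attached to $\chi^{-1}$.

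We write conductors as $C=q^c$. We keep two conventions of \cite{HN}: $\Vol(O_\F^\times\backslash O_\E^\times)=1$, and $\pi$ is minimal, meaning that no twist lowers $c(\pi)$.

\subsection{Earlier work}
Gross and Prasad \cite{GP} found test vectors when $\pi$ and $\chi$ are not both ramified. File, Martin and Pitale \cite{FMP} used translates of newforms when $\E$ is split or $\chi$ is sufficiently ramified. Minimal vectors, which are the vectors lying in a cuspidal type, were studied by Hu, Nelson and Saha \cite{HNS}. Hu and Nelson \cite{HN} then showed that they supply test vectors even when the Rankin--Selberg conductor drops. See \cite{HSY} for an application to newforms, and \cite{Ham} for recent work on relative characters of the split torus with conductor dropping.

We know of two proofs of the theorem of Hu and Nelson, both in \cite{HN}. The main one needs $p$ large and writes matrix coefficients as integrals over pieces of a coadjoint orbit. The other is a case by case matrix computation. It allows all odd $p$, but assumes that $\B$ is split, $\E$ is a field, $w_\pi=1$ and $c(\pi)\geq c(\pi_{\chi^{-1}})$.

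\subsection{Main result}
Let $e$ be the ramification index of $\E/\F$, with $e=1$ if $\E$ is split, and let $\eta$ be the character of $\F^\times$ attached to $\E$. Define $l$ and $M$ by
\begin{equation}\label{eq:M}
C(\pi\times\pi_{\chi^{-1}})=q^{c(\pi)+l},\qquad
M=\begin{cases}
e, & l\leq 2,\\
L(\eta,1)\,q^{-\lceil (l-2e)/4\rceil}, & l>2.
\end{cases}
\end{equation}

\begin{theo}\label{theo:main}
Let $p$ be odd and $c(\pi)>2$. The following are equivalent:
\begin{enumerate}
\item[(a)] $\Hom_{\E^\times}(\pi^\B,\chi)\neq0$;
\item[(b)] $I(\varphi,\chi)\neq0$ for some $\varphi\in\pi^\B$;
\item[(c)] some minimal vector $\varphi$ satisfies $\Phi_\varphi\chi^{-1}=1$ on $\Supp\Phi_\varphi\cap\E^\times$.
\end{enumerate}
Suppose that they hold. Then
\begin{equation}\label{eq:max}
\max_{\varphi'\ \mathrm{minimal}}I(\varphi',\chi)=M\asymp_q q^{-l/4}\asymp_q
\left(\frac{C(\pi\times\bar\pi)}{C(\pi\times\pi_{\chi^{-1}})}\right)^{1/4},
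\end{equation}
and the maximum is attained by a vector as in {\rm(c)}. Every vector as in {\rm(c)} satisfies
\begin{equation}\label{eq:every}
\frac{M}{q+1}\leq I(\varphi,\chi)=\Vol(\Supp\Phi_\varphi\cap\E^\times)\leq M .
\end{equation}
The implied constants are bounded powers of $q$.
\end{theo}

This contains \cite[Theorem 1.1]{HN} and removes its assumption that $p$ is large. For $l>2$, the single expression $M$ agrees with the six values tabulated in \cite[Section 4.4]{HN}. We do not reprove the other results of that paper, such as the coadjoint orbit criterion or the subconvexity bounds.

The idea is to avoid constructing the test vector. The representation $\pi^\B$ is induced from a group $J$ built around a quadratic field $\L\subset\B$ and a character $\theta$ of $\L^\times$. By Mackey theory, (a) gives a conjugate of the inducing representation in which $\chi$ occurs, and any $\chi$-eigenvector there satisfies (c). What remains is to find $\Vol(\E^\times\cap J)$. The occurrence of $\chi$ forces
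\begin{equation}\label{eq:idea}
\chi(1+x)=\theta(1+x_\L)
\end{equation}
for small $x\in\E$ of trace zero, where $x_\L$ is the orthogonal projection of $x$ to $\L$. Both the volume and the conductor can be read off from the single scalar $x_\L^2/x^2$, which plays the role of the squared cosine of the angle between $\E$ and $\L$.

\begin{rem}
Mackey theory is a standard tool for toric periods; see \cite[Section 5]{FMP} and \cite{AP}. The decomposition $\B=\L\oplus\L^\perp$ is used throughout \cite{HN}. The relation between the angle and the conductor appears in \cite[Section 4.4]{HN}, for an embedding chosen by means of the coadjoint orbit. Our contribution is to derive it directly from \eqref{eq:idea}, for every embedding that contributes. This makes the exponential map, the Kirillov formula, polarisations and special bases of minimal vectors unnecessary. We use neither multiplicity one nor the Tunnell--Saito theorem.
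\end{rem}

\subsection{Organisation of the paper}
Section \ref{sec:prelim} collects elementary facts on depths, conductors and volumes. Section \ref{sec:types} recalls the construction of $\pi^\B$. Section \ref{sec:period} proves the theorem.

\section{Notations and preliminary results}\label{sec:prelim}
\subsection{Basics}
Let $\p=\varpi O_\F$ be the maximal ideal and normalise $v(\varpi)=1$. Write $\Tr$ and $\Nm$ for the reduced trace and norm, and put $v(x)=\frac12v(\Nm x)$ for $x\in\B$. For an \'etale quadratic algebra $\K$, let $\K^0$ be its line of trace zero elements. For $0\neq x\in\K^0$, the class of $x^2$ in $\F^\times/(\F^\times)^2$ determines $\K$ up to isomorphism. If $\K$ is a field, then $v$ is a valuation on $\K$, and since $p$ is odd,
\begin{equation}\label{eq:min}
v(a+x)=\min\{v(a),v(x)\}\qquad(a\in\F,\ x\in\K^0).
\end{equation}

The \emph{depth} $\dep\xi$ of a character of a field is the least $\rho\geq0$ such that $\xi(1+z)=1$ whenever $v(z)>\rho$. For a split algebra we take the larger depth of the two components. If a character $\xi$ of $\K^\times$ is trivial on $1+\p$, then in either case its depth can be tested on $z\in\K^0$, because $1+a+x=(1+a)(1+\frac{x}{1+a})$. We write $\bar\xi(z)=\xi(\bar z)$.

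As $p$ is odd, the Langlands parameter of $\pi$ is $\sigma=\Ind_{W_\L}^{W_\F}\theta$ for a quadratic field $\L$ and a character $\theta$ of $\L^\times$ \cite[\S34]{BH}. Put $d=\dep\theta$. Then
\[
c(\pi)=2d+2,\qquad d>0,\qquad \theta=w_\pi=\chi\ \text{ on }1+\p .
\]
Choose a unitary character $\mu$ of $\F^\times$ with $\mu^2=\theta^{-1}$ on the pro-$p$ group $1+\p$. Its depth is at most $d$, so $c(\pi\otimes\mu)\leq c(\pi)$, and equality holds by minimality. Twisting $\pi^\B$ and $\chi$ by $\mu\circ\Nm$ therefore changes nothing in Theorem \ref{theo:main}. From now on we assume that
\begin{equation}\label{eq:tame}
\theta\text{ and }\chi\text{ are trivial on }1+\p .
\end{equation}

\begin{lem}\label{lem:depth}
Let $\lambda:\E^0\to\L^0$ be $\F$-linear, and define $\kappa$ by $v(\lambda x)=v(x)+\kappa$, with $\kappa=\infty$ if $\lambda=0$. Let $\rho\geq0$, and let $\xi$ be a character of $\E^\times$ trivial on $1+\p$. Suppose that for each $x\in\E^0$ with $v(x)>\rho$ there is $\epsilon\in\L$ with $v(\epsilon-1)>0$ and $\xi(1+x)=\theta(1+\epsilon\,\lambda x)$. Then
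\[
\max\{\dep\xi,\rho\}=\max\{d-\kappa,\rho\}.
\]
\end{lem}
\begin{proof}
If $v(x)>\max\{d-\kappa,\rho\}$, then $v(\epsilon\,\lambda x)>d$, so $\xi(1+x)=1$. Conversely, suppose that $d-\kappa>\rho$. By \eqref{eq:tame} there is $y\in\L^0$ with $v(y)=d$ and $\theta(1+y)\neq1$. Then $x=\lambda^{-1}y$ has valuation $d-\kappa$, and $\xi(1+x)=\theta(1+\epsilon y)=\theta(1+y)\neq1$.
\end{proof}

\subsection{Conductors}
If $\E\simeq\L$, identify them and put
\[
d_1=\dep(\chi\theta^{-1}),\qquad d_2=\dep(\bar\chi\theta^{-1}).
\]
The other identification interchanges $d_1$ and $d_2$. If $\E\not\simeq\L$, put $d_1=d_2=\max\{d,\dep\chi\}$.

\begin{lem}\label{lem:cond}
We have $l=2(d_1+d_2-d)+2-m$, where $0\leq m\leq2\,\#\{i:d_i=0\}$. Also $0\leq c(\pi\times\bar\pi)-c(\pi)\leq2$.
\end{lem}
\begin{proof}
The integer $c(\pi\times\pi_{\chi^{-1}})$ is the Artin conductor of $\sigma\otimes\Ind\chi^{-1}$ \cite{He}. We use the following standard facts \cite[Chapters IV, VI, XV]{Se}. Let $P\subset W_\F$ be the wild inertia group and $W^\rho$, $\rho>0$, its upper ramification subgroups. The \emph{break} of a character of $P$ is the infimum of the $\rho$ for which it is trivial on $W^\rho$. If a representation restricts to $P$ as a sum of characters, its Artin conductor is the codimension of the inertia invariants plus the sum of the breaks. A character of a tame extension of $\F$, viewed on $P$ by class field theory, has break equal to its depth, and is nontrivial on $W^\rho$ if that depth is $\rho>0$.

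If $\E$ is split, let $\chi,\bar\chi$ stand for the two components and put $W_\E=W_\F$. By \eqref{eq:tame}, $\bar\theta=\theta^{-1}$ and $\bar\chi=\chi^{-1}$ on $P$. Hence $\sigma\otimes\Ind\chi^{-1}$ restricts to $P$ as the sum of the four characters $\theta^{\pm1}\chi^{\pm1}$.

We claim that their breaks are $d_1,d_1,d_2,d_2$. This is clear if $\E\simeq\L$. Otherwise it can fail only if $\theta=\chi^{\pm1}$ on $W^d$. But an element of $W_\E\smallsetminus W_\L$ fixes $\chi$ and inverts $\theta$ on $P$. We would get $\theta^2=1$, hence $\theta=1$, on the pro-$p$ group $W^d$, a contradiction.

Thus $c(\pi\times\pi_{\chi^{-1}})=4-m+2(d_1+d_2)$, where $m$ is the dimension of the inertia invariants. It is at most the number of zero breaks. For $\pi\times\bar\pi$ the breaks are $0,0,d,d$, which gives the last assertion.
\end{proof}

\subsection{Volumes}
Subsets of $\E^\times$ stable under $\F^\times$ are measured in $\F^\times\backslash\E^\times$. For $\rho>0$ put
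\[
U(\rho)=\{a+x:\ a\in\F^\times,\ x\in\E^0,\ v(x)\geq v(a)+\rho\}.
\]
For $\rho\geq0$ define $U(\rho+)$ in the same way with strict inequality.

We have $O_\E=O_\F+O_\F\beta$ with $\beta\in\E^0$ and $v(\beta)=(e-1)/2$. So $U(\rho)=\F^\times(O_\F+\varpi^nO_\E)^\times$ with $n=\lceil\rho-(e-1)/2\rceil$, and $n\geq1$ if $e=1$. The unit group of this order has index $q^n/L(\eta,1)$ in $O_\E^\times$. Therefore
\begin{equation}\label{eq:vol}
\Vol U(\rho)=L(\eta,1)\,q^{-\lceil\rho-(e-1)/2\rceil},\qquad [U(\rho):U(\rho+)]\leq q .
\end{equation}
If $\E$ is a field, we also have
\begin{equation}\label{eq:vol0}
\Vol\E^\times=e,\qquad[\E^\times:U(0+)]\leq q+1 .
\end{equation}

\section{Compact induction and minimal vectors}\label{sec:types}
Choose an embedding $\L\subset\B$. Let $\L^\perp$ be the orthogonal complement for the trace form, and write $g=g_\L+g^\perp$ accordingly. The space $\L^\perp$ is a line over $\L$. Its elements have trace zero and anticommute with $\L^0$, and the nonzero ones are invertible. The lattices
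\[
\B_{\geq\rho}=\{g:\ v(g_\L)\geq\rho,\ v(g^\perp)\geq\rho\}
\]
are the powers of the radical of the hereditary order normalised by $\L^\times$. Define $\B_{>\rho}$ and $\L_{>\rho}$ similarly. The groups in the construction of $\pi^\B$ are
\begin{align}
J&=\L^\times(1+\B_{\geq d/2})=\{g\neq0:\ v(g^\perp)\geq v(g_\L)+d/2\},\label{eq:J}\\
H^1&=(1+\L_{>0})(1+\B_{>d/2})=\{h:\ v(h_\L-1)>0,\ v(h^\perp)>d/2\}.\label{eq:H}
\end{align}
The group $J$ is open and compact modulo $\F^\times$.

Let $\psi$ be a character of $\F$ trivial on $\p$ but not on $O_\F$. By \eqref{eq:tame} there is $\alpha\in\L^0$ with $v(\alpha)=-d$ and $\theta(1+z)=\psi(\Tr\alpha z)$ for $z\in\L_{>d/2}$. The \emph{simple character} of $H^1$ is
\[
\tilde\theta(a(1+z))=\theta(a)\psi(\Tr\alpha z)\qquad(a\in1+\L_{>0},\ z\in\B_{>d/2}).
\]
Taking $a=h_\L$ and $z=h_\L^{-1}h^\perp\in\L^\perp$, we obtain the formula on which our proof rests:
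\begin{equation}\label{eq:simple}
\tilde\theta(h)=\theta(h_\L)\qquad(h\in H^1).
\end{equation}

We quote the construction of $\pi^\B$ from \cite{BH}: see \S\S15, 19, 20 for the matrix algebra, \S\S54, 56 for the division algebra, and \S34 for the relation with $\sigma$. The tame twists of $\theta$ that occur in the Langlands and Jacquet--Langlands correspondences do not affect \eqref{eq:simple}.

\begin{theo}[\cite{BH}]\label{theo:BH}
There is a finite dimensional $J$-stable subspace $V\subset\pi^\B$, on which $H^1$ acts by $\tilde\theta$, such that $\pi^\B$ is the orthogonal direct sum of the spaces $gV$, $g\in G/J$. The cuspidal types of $\pi^\B$ are the conjugates of $(J,V)$.
\end{theo}

Conjugating the embedding of $\L$ by $g$ replaces $(J,V)$ by $(gJg^{-1},gV)$.

\begin{defn}
A \emph{minimal vector} is a unit vector in $V$, for some embedding of $\L$.
\end{defn}

\begin{rem}
In \cite{HN} minimal vectors are defined as $\tilde\theta$-eigenvectors of $H^1$. The two definitions agree by the standard intertwining theorem \cite[15.1]{BH}. Here is its proof for both algebras. If an eigenvector has a nonzero component in $gV$, then $\tilde\theta$ agrees with its $g$-conjugate where both are defined. The lattice dual to $\B_{>d/2}$ is $A=\B_{\geq-d/2}$, so $\alpha-g\alpha g^{-1}\in A+gAg^{-1}$. Thus $2\alpha g^\perp=\alpha g-g\alpha\in Ag+gA$. This gives $v(g^\perp)\geq\min\{v(g_\L),v(g^\perp)\}+d/2$, that is, $g\in J$.
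\end{rem}

\section{Local period integral}\label{sec:period}
We keep $\E\subset\B$ fixed and let the embedding of $\L$ vary. For each embedding, let $V_\chi$ be the subspace of $V$ on which $\E^\times\cap J$ acts by $\chi$.

\subsection{Existence of the test vector}
\begin{lem}\label{lem:mackey}
Let $\varphi\in V$ be a unit vector and $\varphi_\chi$ its orthogonal projection to $V_\chi$. Then $\Phi_\varphi$ vanishes outside $J$, and
\[
I(\varphi,\chi)=\Vol(\E^\times\cap J)\,\|\varphi_\chi\|^2 .
\]
If $\Hom_{\E^\times}(\pi^\B,\chi)\neq0$, then $V_\chi\neq0$ for some embedding of $\L$.
\end{lem}
\begin{proof}
We have $gV\perp V$ for $g\notin J$. So the integral is over the compact group $\F^\times\backslash(\E^\times\cap J)$, and the formula follows from orthogonality of characters.

A nonzero element of $\Hom_{\E^\times}(\pi^\B,\chi)$ is nonzero on some $gV$. After conjugating the embedding we may take $g=1$. Then $\chi$ is a quotient, hence a subrepresentation, of the finite dimensional unitary representation $V$ of $\E^\times\cap J$.
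\end{proof}

\subsection{Support of the integral}
Fix an embedding of $\L$. For $0\neq x\in\E^0$ we have $x_\L\in\L^0$, so $x^2=x_\L^2+(x^\perp)^2$. Put
\[
\gamma=\frac{x_\L^2}{x^2}\in\F,\qquad r=\frac{d-v(1-\gamma)}2\in[-\infty,\infty),\qquad\rho=\max\{r,0\}.
\]
These do not depend on $x$, and
\begin{equation}\label{eq:proj}
v(x_\L)=v(x)+\tfrac12v(\gamma),\qquad v(x^\perp)=v(x)+\tfrac12v(1-\gamma)=v(x)+\tfrac d2-r .
\end{equation}
If $\E\not\simeq\L$, then $\gamma$ is not a nonzero square, so $\gamma\notin1+\p$. Hence
\begin{equation}\label{eq:far}
v(1-\gamma)=\min\{v(\gamma),0\}\quad\text{and}\quad r\geq d/2>0\qquad\text{if }\E\not\simeq\L .
\end{equation}

\begin{lem}\label{lem:support}
The group $\E^\times\cap J$ is $\E^\times$ if $r\leq0$, and $U(r)$ if $r>0$. Moreover $1+x\in H^1$ for all $x\in\E^0$ with $v(x)>\rho$.
\end{lem}
\begin{proof}
Let $a\in\F$ and $0\neq x\in\E^0$. By \eqref{eq:J} and \eqref{eq:min}, $a+x\in J$ if and only if
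\[
v(x^\perp)\geq\min\{v(a),v(x_\L)\}+d/2 .
\]
By \eqref{eq:proj}, this says that $v(x)\geq v(a)+r$ or $v(1-\gamma)\geq v(\gamma)+d$. The second alternative is equivalent to $v(1-\gamma)\geq d$, since each of these inequalities forces $v(\gamma)=0$. In other words, it holds exactly when $r\leq0$. This proves the first assertion.

If $v(x)>\rho$, then $v(x^\perp)>d/2$ by \eqref{eq:proj}. Also $v(x_\L)\geq\min\{v(x),v(x^\perp)\}>0$, since $x_\L^2=x^2-(x^\perp)^2$. Now apply \eqref{eq:H}.
\end{proof}

\subsection{Relation with the conductor}
\begin{prop}\label{prop:key}
Suppose that $V_\chi\neq0$. Then $l=4r+2$ if $r>0$, and $0\leq l\leq2$ if $r\leq0$.
\end{prop}
\begin{proof}
By Lemma \ref{lem:cond}, it suffices to show that
\begin{equation}\label{eq:goal}
d_1+d_2=d+2\rho,\qquad\text{and}\qquad d_1,d_2>0\ \text{ if }r>0 .
\end{equation}
(As $d>0$, at most one $d_i$ can then vanish.) The group $\E^\times\cap H^1$ acts on $V_\chi$ both by $\chi$ and by $\tilde\theta$. So Lemma \ref{lem:support} and \eqref{eq:simple} give
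\begin{equation}\label{eq:key}
\chi(1+x)=\theta(1+x_\L)\qquad(x\in\E^0,\ v(x)>\rho).
\end{equation}

\emph{Suppose that $\E\not\simeq\L$.} Put $\kappa=v(\gamma)/2$. By \eqref{eq:far}, $\rho=r=d/2-\min\{\kappa,0\}$. Lemma \ref{lem:depth}, with $\lambda x=x_\L$, gives
\[
\max\{\dep\chi,r\}=\max\{d-\kappa,r\}.
\]
Hence $\dep\chi\leq d$ if $\kappa\geq0$, and $\dep\chi=d-\kappa$ if $\kappa<0$. Either way $d_1=d_2=d/2+r$, which proves \eqref{eq:goal}.

\emph{Suppose that $\E\simeq\L$}, and identify them as abstract fields. The map $x\mapsto x_\L$ on $\E^0$ becomes multiplication by some $u\in\F$ with $u^2=\gamma$, so
\[
v(1-u)+v(1+u)=d-2r .
\]
The other identification changes the sign of $u$, so we may assume that $v(1+u)\leq v(1-u)$. By \eqref{eq:key}, for $x\in\E^0$ with $v(x)>\rho$,
\begin{align*}
(\chi\theta^{-1})(1+x)&=\theta\Big(\frac{1+ux}{1+x}\Big)=\theta\Big(1-\frac{(1-u)x}{1+x}\Big),\\
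(\bar\chi\theta^{-1})(1+x)&=\theta\Big(\frac{1-ux}{1+x}\Big)=\theta\Big(1-\frac{(1+u)x}{1+x}\Big).
\end{align*}
Lemma \ref{lem:depth}, with $\epsilon=(1+x)^{-1}$, gives
\[
\max\{d_1,\rho\}=\max\{d-v(1-u),\rho\},\qquad
\max\{d_2,\rho\}=\max\{d-v(1+u),\rho\}.
\]
Since $(1-u)+(1+u)=2$ is a unit, there are two possibilities.
\begin{itemize}
\item $v(1+u)=0$ and $v(1-u)=d-2r\geq0$. Then $\rho<d$, so $d_2=d$. Also $\max\{d_1,\rho\}=\max\{2r,\rho\}$, so $d_1=2\rho$.
\item $v(1+u)=v(1-u)=d/2-r<0$. Then $\rho=r>0$ and $d_1=d_2=d/2+r$.
\end{itemize}
In both, \eqref{eq:goal} holds.
\end{proof}

\subsection{Proof of Theorem \ref{theo:main}}
If (a) holds, Lemma \ref{lem:mackey} gives a unit vector $\varphi\in V_\chi$ for some embedding. Its matrix coefficient equals $\chi$ on $\E^\times\cap J$ and vanishes on the rest of $\E^\times$, so (c) holds. For $\varphi$ as in (c), we have $I(\varphi,\chi)=\Vol(\Supp\Phi_\varphi\cap\E^\times)>0$, so (b) holds. For $\varphi$ as in (b), the functional
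\[
\varphi'\mapsto\int_{\F^\times\backslash\E^\times}\langle\pi^\B(t)\varphi',\varphi\rangle\chi^{-1}(t)\,dt
\]
is nonzero and $\chi$-equivariant. It converges because matrix coefficients have compact support modulo the centre. This gives (a).

Now assume these conditions. We claim that
\begin{equation}\label{eq:volM}
\Vol(\E^\times\cap J)=M\qquad\text{whenever }V_\chi\neq0 .
\end{equation}
If $r>0$, then $l>2$ and $r=(l-2)/4$ by Proposition \ref{prop:key}. The claim follows from Lemma \ref{lem:support} and \eqref{eq:vol}. If $r\leq0$, then $0\leq l\leq2$, and $\E$ is a field by \eqref{eq:far}. The claim follows from Lemma \ref{lem:support} and \eqref{eq:vol0}.

By Lemma \ref{lem:mackey} and \eqref{eq:volM}, every minimal vector $\varphi'$ satisfies $0\leq I(\varphi',\chi)\leq M$, and the value $M$ is attained by the unit vectors of any nonzero $V_\chi$. Since $l\geq0$ and $\frac34\leq L(\eta,1)\leq\frac32$, the definition \eqref{eq:M} gives $q^{-1}\leq Mq^{l/4}\leq q^2$. Together with the last assertion of Lemma \ref{lem:cond}, this proves \eqref{eq:max}.

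Finally, let $\varphi\in V$ be any vector as in (c). Then $I(\varphi,\chi)\neq0$, so $V_\chi\neq0$ and \eqref{eq:volM} applies. We have $|\Phi_\varphi|=1$ on $\F^\times H^1$, so by Lemma \ref{lem:support},
\[
U(\rho+)\subset\Supp\Phi_\varphi\cap\E^\times\subset\E^\times\cap J .
\]
By \eqref{eq:vol} and \eqref{eq:vol0}, the first group has index at most $q+1$ in the last. This proves \eqref{eq:every}.\qed

\begin{thebibliography}{99}
\bibitem{AP} U.~K. Anandavardhanan and B.~Pattanayak, \emph{Toric periods for a $p$-adic quaternion algebra}, arXiv:2304.09765.
\bibitem{BH} C.~J. Bushnell and G.~Henniart, \emph{The local Langlands conjecture for $\GL(2)$}, Grundlehren Math. Wiss. 335, Springer, 2006.
\bibitem{FMP} D.~File, K.~Martin and A.~Pitale, \emph{Test vectors and central $L$-values for $\GL(2)$}, Algebra Number Theory 11 (2017), 253--318.
\bibitem{GP} B.~H. Gross and D.~Prasad, \emph{Test vectors for linear forms}, Math. Ann. 291 (1991), 343--355.
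\bibitem{Ham} T.~Hammonds, \emph{Relative character asymptotics beyond stability for $\mathrm{PGL}_2\times\GL_1$}, arXiv:2602.14845.
\bibitem{He} G.~Henniart, \emph{Une preuve simple des conjectures de Langlands pour $\GL(n)$ sur un corps $p$-adique}, Invent. Math. 139 (2000), 439--455.
\bibitem{HN} Y.~Hu and P.~D. Nelson, \emph{New test vector for Waldspurger's period integral, relative trace formula, and hybrid subconvexity bounds}, arXiv:1810.11564.
\bibitem{HNS} Y.~Hu, P.~D. Nelson and A.~Saha, \emph{Some analytic aspects of automorphic forms on $\GL(2)$ of minimal type}, Comment. Math. Helv. 94 (2019), 767--801.
\bibitem{HSY} Y.~Hu, J.~Shu and H.~Yin, \emph{Waldspurger's period integral for newforms}, arXiv:1907.11428.
\bibitem{Se} J.-P. Serre, \emph{Local fields}, Graduate Texts in Mathematics 67, Springer, 1979.
\end{thebibliography}

\end{document}
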